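\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[CMC surfaces with convex planar boundary]{Topology and symmetry of constant mean curvature surfaces with convex planar boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study compact embedded surfaces of constant mean curvature in a half-space of $\RR^3$ which meet the boundary plane transversally along a curve of positive curvature. Ros and Rosenberg asked whether such a surface must be a disk. We prove that it is, for all values of the mean curvature, on a Hausdorff neighborhood of the curves with two orthogonal axes of symmetry and on an explicit open class of curves. The question for an arbitrary curve remains open.

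For an arbitrary curve, we prove that a surface obtained by deforming a graph inherits all the symmetries of its boundary, rotations included. The proofs combine moving planes with an obstacle problem solved by a parallel surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is concerned with compact embedded surfaces of constant mean curvature which span a convex plane curve (see e.g. \cite{BEMR,Ko,Lo,MN,RR} and the references therein). We write points of $\RR^3$ as $(x,z)$ with $x\in\RR^2$, and we call \emph{oval} a smooth simple closed curve of positive curvature in the plane $\{z=0\}$. A \emph{drop} is a compact connected embedded surface $M\subset\{z\geq0\}$, smooth up to the boundary and with constant mean curvature $H>0$, such that $\partial M=M\cap\{z=0\}$ is an oval along which $M$ is transversal to the plane.

Ros and Rosenberg \cite{RR} raised the question whether an embedded surface of constant mean curvature in a half-space, with convex boundary in the boundary plane, has genus zero. For drops, their result is the following.

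\medskip
\noindent{\bf Ros--Rosenberg's theorem.} {\em For every oval $\Ga$ there is $H(\Ga)>0$ such that every drop with boundary $\Ga$ and mean curvature $H<H(\Ga)$ is a disk.}
\medskip

When $H$ is not small, the main tool is Alexandrov's method of moving planes \cite{Al,Ko}. It shows that a drop inherits the mirror symmetries of its boundary, and that it is a disk if the boundary has two axes of symmetry. It does not show that a \emph{rotation} preserving $\Ga$ preserves $M$. Nor does this follow from uniqueness, since already a circle bounds two drops with the same mean curvature.

We address both questions. We say that a drop is \emph{simple} if its tangent plane is horizontal at exactly one point. Our first result is the following.

\begin{theorem}\label{main}
Let $\Ga_0$ be an oval with two orthogonal axes of symmetry. There exists $\delta>0$, depending only on $\Ga_0$, with the following property. Every drop whose boundary $\Ga$ has Hausdorff distance less than $\delta$ from $\Ga_0$ is a simple disk, and it is invariant under every isometry of the plane which preserves $\Ga$.
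\end{theorem}

Here an isometry of the plane acts trivially on $z$. The constant $\delta$ does not depend on $H$, on the area of the drop or on the curvature of $\Ga$. For the topological conclusion we also have an explicit condition.

\begin{theorem}\label{explicit}
Let $\Ga$ be an oval surrounding the open disk $B_r$ of radius $r$ about the origin. Assume that, for some $\ep<r/3$, the perpendicular bisector of every chord of $\Ga$ has distance at most $\ep$ from the origin. Then every drop with boundary $\Ga$ is a disk.
\end{theorem}

These theorems apply to curves having no axis of symmetry at all.

\begin{corollary}\label{rot}
Let $M$ be a drop whose boundary is invariant under a rotation of order $k$. If $k\geq10$, then $M$ is a disk. There is a universal constant $k_0$ such that, if $k\geq k_0$, then $M$ is invariant under the rotation.
\end{corollary}

The symmetry statement in theorem \ref{main} comes from the next result, which holds for all ovals.

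\begin{theorem}\label{sym}
{\rm (i)} A simple drop is a disk, and it is invariant under every isometry of the plane which preserves its boundary.

{\rm (ii)} Let $M_s$, $s\in[0,1]$, be a family of drops, continuous in the $C^2$ topology. The boundary and the mean curvature may depend on $s$. If one of the $M_s$ is simple, then all of them are.
\end{theorem}

\begin{corollary}\label{blow}
Every drop which can be joined to a graph $z=u(x)$, with $u$ smooth up to the boundary, by a $C^2$-continuous family of drops is simple and has all the symmetries of its boundary.
\end{corollary}

Thus a bubble blown through a convex hole in a plate neither develops a second summit nor breaks a symmetry of the hole, as long as it varies continuously and remains a drop. This covers overhanging and unstable surfaces.

We do not answer the question of Ros and Rosenberg for an arbitrary oval, and we do not know whether every drop is simple. To our knowledge, theorems \ref{main} and \ref{explicit} give the first open sets of curves on which the answer is known for all $H$. The result of \cite{RR} and its version in $\mathbb H^2\times\RR$ \cite{MN} restrict the mean curvature. The recent papers \cite{Es,MaNu} classify immersed disks whose boundary is a circle. The uniqueness of the critical point was known for constant mean curvature graphs \cite{Sa} and for stable solutions of semilinear equations \cite{CC}, although the level curves need not be convex \cite{Wa}. For the Lane--Emden equation in convex plane domains, invariance under rotations follows from the uniqueness theorem of \cite{BCDT,CLPZZ}.

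We now outline the proofs. When $\Ga$ is almost symmetric, vertical planes can be moved almost to the center. We then move horizontal planes, and we let the reflected cap pass through the plane region bounded by $\Ga$. The two procedures together show that $M$ is a single graph over a neighborhood of the center, and this neighborhood contains the projections of all the points with horizontal tangent plane.

For theorem \ref{sym} we use Bonnet's parallel surface, at distance $1/(2H)$ from $M$. On a simple drop, the height of this surface and the azimuth of the normal are global coordinates away from the summit. In these coordinates the support function of the horizontal sections solves an obstacle problem, and the obstacle inequality follows from $M\subset\{z\geq0\}$. A solution and its rotated copy have the same mean on every level, so that they can be compared by Wirtinger's inequality.

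\section{Preliminaries}\label{prel}
Let $M$ be a drop and $\Ga=\partial M$. We denote by $D$ the open plane region bounded by $\Ga$ and by $W$ the open region bounded by $M\cup D$, and we set
$$
M^\circ=M\setminus\Ga\,,\qquad E=\{z>0\}\setminus\overline W\,.
$$
Let $X$ be the position vector, $\nu$ the unit normal pointing out of $W$, and $A=d\nu$, so that ${\rm tr}\,A=2H$. The surface $M^\circ$ is real analytic, and
\begin{equation}\label{jac}
\Delta z=-2H\nu_3\,,\qquad \Delta\nu+|A|^2\nu=0\,.
\end{equation}
If $v$ is a horizontal unit vector or $v=e_3$, then $\nu\cdot v$ is not identically zero, as one sees on $\Ga$ or at the highest point. Hence, if $\nu\cdot v\geq 0$ on an open subset of $M^\circ$, then $\nu\cdot v>0$ there.

We will use two classical facts \cite{HW} on a nonconstant solution $w$ of a linear equation $\Delta w+b\cdot\nabla w+cw=0$ with analytic coefficients on a connected surface. Near a point where $w$ and $\nabla w$ vanish, the zero set consists of at least two regular curves with distinct tangents. If $c=0$, the critical points of $w$ are isolated zeros of $\nabla w$ of negative index.

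\subsection{The method of moving planes}
For a horizontal unit vector $e$, a \emph{chord in direction $e$} is a nonempty intersection $[x',x]$ of $\overline D$ with a line parallel to $e$. It may be a single point. We set
$$
\lambda_\Ga(e)=\max\big\{\tfrac12(x+x')\cdot e\,:\ [x',x]\mbox{ is a chord in direction }e\big\}\,.
$$
This is the maximal folding function of \cite{BMS}. If ovals converge to an oval in the Hausdorff distance, then a limit of chords is a chord, by the strict convexity of the limit. Hence $\lambda_\Ga(e)$ is upper semicontinuous in $(\Ga,e)$.

Let $v$ be a horizontal unit vector or $v=e_3$. A \emph{$v$-pair} is a pair $(P,P')\in\overline W\times E$ such that $P-P'$ is a positive multiple of $v$. Its \emph{level} is $\frac12(P+P')\cdot v$. Finally we set
$$
m=\max\{z\,:\ (x,z)\in\overline W,\ x\notin D\}\,,
$$
and we fix $x^*\notin D$ such that $(x^*,m)\in\overline W$.

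\begin{lemma}\label{planes}
If $e$ is horizontal, every $e$-pair has level at most $\lambda_\Ga(e)$. Every $e_3$-pair has level at most $m/2$.
\end{lemma}

\begin{proof}
Assume that $v$-pairs exist and let $\ell$ be the supremum of their levels. Let $(P,P')$ be a limit of pairs $(P_j,P_j')$ whose levels tend to $\ell$, and denote by a superscript $\pi$ the reflection in the plane $\{X\cdot v=\ell\}$. The reflection of $W\cap\{X\cdot v>\ell\}$ does not meet $E$, since otherwise we could find a pair of larger level. If $P=P'$, then $P\in M$ and
\begin{equation}\label{enter}
\nu(P)\cdot v\leq0\,,
\end{equation}
because this inequality holds at the first point of $M$ on the segment from $P_j'$ to $P_j$.

Suppose first that $z(P')>0$. Both points lie on $M$, for otherwise we could move $P_j$ or $P'_j$ by a fixed amount in the direction $v$. If $P\neq P'$, then $M^\pi$ touches $M$ at $P'$ from one side, with the same normal. If $P=P'$, then equality holds in \eqref{enter}, since otherwise $(P+2sv,P-sv)$ would be a pair of level larger than $\ell$ for small $s>0$. In this case $M$ and $M^\pi$ are tangent at $P$ and ordered on one side of the plane. By the strong maximum principle or Hopf's lemma, and by analyticity, $M$ and $M^\pi$ coincide near $P'$.

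Let $\mathcal S$ be the set of points of $M^\circ\cap(M^\circ)^\pi$ near which the two surfaces coincide. It is open in $M$ and invariant under the reflection. By analyticity, its boundary in $M$ lies in $\Ga\cup\Ga^\pi$. If $v=e$ is horizontal, it follows that $\mathcal S=M^\circ$, so $\Ga=\Ga^\pi$ and $\ell=\lambda_\Ga(e)$. If $v=e_3$, then the closure of $\mathcal S$ meets $\Ga\cup\Ga^\pi$, since $M$ is connected, and by symmetry it meets $\Ga^\pi$. Thus $M$ has a point of height $2\ell$ over $\Ga$, and $2\ell\leq m$.

Suppose now that $z(P')=0$, so that $P'\notin D$. If $v=e_3$, then $2\ell=z(P)\leq m$. If $v=e$ is horizontal, then $P$ belongs to a chord $[x',x]$ in direction $e$, where $x'\cdot e\leq x\cdot e$. We have $P'\cdot e\leq x'\cdot e$. This is clear if $P'\neq P$, and it follows from \eqref{enter} and transversality if $P'=P$. Hence $\ell\leq\lambda_\Ga(e)$.
\end{proof}

Arbitrarily close to a point of $M^\circ$ where $\nu\cdot v<0$ there are $v$-pairs. Therefore, for every horizontal unit vector $e$,
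\begin{equation}\label{sign}
\nu\cdot e>0\quad\mbox{on }\ M^\circ\cap\{X\cdot e>\lambda_\Ga(e)\}\,.
\end{equation}

For distinct $x,y\in\RR^2$, we call the step from $x$ to $y$ \emph{admissible} if $\frac12(x+y)\cdot e>\lambda_\Ga(e)$, where $e=(x-y)/|x-y|$. We write $x\succ y$ if $y$ is reached from $x$ by finitely many admissible steps. By lemma \ref{planes},
\begin{equation}\label{order}
(x,z)\in\overline W,\quad z>0,\quad x\succ y\qquad\Longrightarrow\qquad (y,z)\in\overline W\,.
\end{equation}

\begin{lemma}\label{column}
Let $U\subset D$ be an open set such that $x^*\succ y$ for all $y\in U$. Then $M\cap(U\times\RR)$ is the graph of a smooth function $u\colon U\to(0,\infty)$, and $W\cap (U\times \RR)=\{0<z<u\}$.
\end{lemma}

\begin{proof}
Assume that there is an $e_3$-pair with lower point $(y,z')$, where $y\in U$. Lemma \ref{planes} gives $0<z'<m/2$. Then $(y,m)\in\overline W$ by \eqref{order}, and $((y,m),(y,z'))$ is an $e_3$-pair of level larger than $m/2$, a contradiction. Hence $\nu_3\geq0$ over $U$, and so $\nu_3>0$ there. A vertical ray issuing from $U$ starts in $W$ and can cross $M$ only outwards. Thus it meets $M$ exactly once.
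\end{proof}

\section{The parallel surface}\label{par}
In this section and in the next one we rescale so that $H=1$. Let $Z$ be the set of points of $M$ where $\nu=\pm e_3$. It is a nonempty compact subset of $M^\circ$. We define $\xi\colon M\to\RR^2$ and $t\colon M\to\RR$ by
\begin{equation}\label{front}
Y=X-\tfrac12\nu=\xi+te_3\,.
\end{equation}
On $M\setminus Z$ we write
\begin{equation}\label{angles}
\nu=\sin\theta\,n+\cos\theta\,e_3\,,\qquad n=(\cos\vf,\sin\vf)\,,\qquad 0<\theta<\pi\,,
\end{equation}
and we use the orthonormal tangent frame
$$
\tau=(-\sin\vf,\cos\vf)\,,\qquad \beta=\cos\theta\,n-\sin\theta\,e_3\,.
$$
Along $\Ga$, the vector $n$ is the outer normal of $D$ and $\beta$ is the outer conormal of $M$.

\subsection{Global coordinates}
From $d\nu=\beta\,d\theta+\sin\theta\,\tau\,d\vf$ and $dt=dz+\frac12\sin\theta\,d\theta$, and since $A$ is symmetric with trace $2$, we find
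\begin{equation}\label{CR}
dt(\tau)=\tfrac12\sin^2\theta\,d\vf(\beta)\,,\qquad dt(\beta)=-\tfrac12\sin^2\theta\,d\vf(\tau)\,.
\end{equation}
Thus $\nabla t$ and $\nabla\vf$ are orthogonal and vanish at the same points, and
\begin{equation}\label{eqt}
\dv\big(\nabla t/\sin^2\theta\big)=0\quad\mbox{on }M^\circ\setminus Z\,.
\end{equation}
On $\Ga$, $d\vf(\tau)$ is the curvature of $\Ga$, so $\nabla t$ points strictly into $M$. The function $t$ is a $P$-function in the sense of Payne and Philippin \cite{PP}. For semilinear equations, the equation for the angle of the gradient is a main tool in \cite{HN}, and this angle is paired with the $P$-function in \cite{Tor}.

\begin{lemma}\label{coord}
Let $M$ be simple, $Z=\{o\}$ and $T=t(o)$. Let $t_0(\vf)\in(-\frac12,\frac12)$ be the value of $t$ at the point of $\Ga$ with outer normal $n(\vf)$. Then $M$ is a disk, $A$ is invertible at $o$, and $F=(t,\vf)$ is a diffeomorphism of $M\setminus\{o\}$ onto $\{(t,\vf):\ t_0(\vf)\leq t<T\}$.
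\end{lemma}

\begin{proof}
The field $\nabla z$ points inwards along $\Ga$, and its only zero is the strict maximum point $o$. By the Poincar\'e--Hopf theorem $\chi(M)=1$, so $M$ is a disk.

By \eqref{eqt} and the behavior of $\nabla t$ on $\Ga$, the maximum of $t$ is attained only at $o$. Since $t$ is analytic, its critical points near $o$ have critical value $T$. Hence $o$ is an isolated zero of $\nabla t$, of index one. Any other zero has negative index, and the indices add up to one. So there is no other zero, and $F$ is a local diffeomorphism by \eqref{CR}.

Every gradient line of $t$ in $M\setminus\{o\}$ starts on $\Ga$ and tends to $o$, and $\vf$ is constant along it. Since $\vf$ maps $\Ga$ bijectively onto $\Sp^1$, $F$ is a bijection onto the stated set. Finally, for every horizontal unit vector $e$, the zero set of $\nu\cdot e$ consists of $o$ and two of these lines. Hence the gradient $Ae$ of $\nu\cdot e$ at $o$ is not zero.
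\end{proof}

\subsection{An obstacle problem}
Let $M$ be simple. We regard $X$ and $\theta$ as functions of $(t,\vf)$, and we extend them to the cylinder $\mathcal C=(-\frac12,T)\times\Sp^1$ by
$$
X(t,\vf)=X(t_0(\vf),\vf)\,,\qquad\theta(t,\vf)=\arccos(-2t)\qquad\mbox{for }t\leq t_0(\vf)\,.
$$
We extend $\nu$ and $\xi$ by \eqref{angles} and \eqref{front}. All these functions are bounded and locally Lipschitz on $\mathcal C$. We set
$$
p=\xi\cdot n\,,\qquad a=\tfrac18(\theta-\sin\theta\cos\theta)\,,\qquad g=h(\vf)-\sqrt{\tfrac14-t^2}\,,
$$
where $h$ is the support function of $D$. Note that $a\to0$ uniformly as $t\to T$.

\begin{proposition}\label{obst}
We have $p\in C^{1,1}_{\rm loc}(\mathcal C)$,
\begin{equation}\label{first}
p_t=-\cot\theta\,,\qquad\xi=p\,n+p_\vf\,\tau\,,
\end{equation}
and almost everywhere
\begin{equation}\label{pde}
a_t+p_{\vf\vf}+p=\mu\,,\qquad\mu:=(h+h'')\,{\bf 1}_{\{t<t_0(\vf)\}}\geq0\,.
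\end{equation}
Moreover $p\leq g$ on $\mathcal C\cap\{t<\frac12\}$, with equality for $t\leq t_0(\vf)$.
\end{proposition}

\begin{proof}
On both parts of $\mathcal C$ we have $\nu\cdot dY=0$, that is, $n\cdot d\xi=-\cot\theta\,dt$. Hence $dp=-\cot\theta\,dt+\xi\cdot\tau\,d\vf$, which gives \eqref{first} and the regularity of $p$.

Let $t>t_0(\vf)$. The condition ${\rm tr}\,A=2$ reads $X_t\times\nu_\vf+\nu_t\times X_\vf=2X_t\times X_\vf$, or equivalently
$$
Y_t\times Y_\vf=\tfrac14\,\nu_t\times\nu_\vf\,.
$$
By \eqref{first} and \eqref{angles},
$$
Y_t=-\frac{\beta}{\sin\theta}+p_{t\vf}\,\tau\,,\quad Y_\vf=(p+p_{\vf\vf})\tau\,,\quad\nu_t=\theta_t\,\beta\,,\quad\nu_\vf=\theta_\vf\,\beta+\sin\theta\,\tau\,.
$$
Therefore $p+p_{\vf\vf}=-\frac14\sin^2\theta\,\theta_t=-a_t$. For $t<t_0(\vf)$ we have $p=h-\frac12\sin\theta=g$ and $a_t=\frac12\sin\theta$, and \eqref{pde} follows.

Finally, $z=t+\frac12\cos\theta\geq0$ means that $\theta\leq\arccos(-2t)$ when $|t|<\frac12$. This is the inequality $p_t\leq g_t$, and we integrate it from $t_0(\vf)$.
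\end{proof}

We will also need the primitive
$$
\Xi(t,\vf)=\int_t^T\xi(s,\vf)\,ds\,.
$$
By \eqref{first} and \eqref{pde}, $\xi_\vf=(\mu-a_t)\tau$. Integrating up to $T-\eta$ and letting $\eta\to0$, we obtain
\begin{equation}\label{Xi}
d\Xi=b\,\tau\,d\vf-\xi\,dt\,,\qquad b=a+(h+h'')(t_0-t)_+\geq a\,.
\end{equation}
Since $\Xi$ is periodic in $\vf$, it follows that
\begin{equation}\label{width}
\big(\Xi(t,\tfrac\pi2)-\Xi(t,-\tfrac\pi2)\big)\cdot e_2=\frac12\int_0^{2\pi}b(t,\vf)\,|\cos\vf|\,d\vf\,.
\end{equation}
We set $\Xi=0$ and $a=b=0$ for $t\geq T$, so that \eqref{width} holds for all $t>-\frac12$.

\section{Proof of theorem \ref{sym}}

\subsection{Proof of the first part}
By lemma \ref{coord}, $M$ is a disk. We place the origin at the centroid of $D$. An isometry $\sigma$ preserving $\Ga$ is then linear, and it acts on angles by $\sigma\vf=\pm\vf+\alpha$. We denote by a tilde the composition with $(t,\vf)\mapsto(t,\sigma\vf)$. Then $\tilde g=g$, and $w=p-\tilde p$ satisfies
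$$
(a-\tilde a)_t+w_{\vf\vf}+w=\mu-\tilde\mu\,.
$$
Where $\mu>0$ we have $p=g\geq\tilde p$, and where $\tilde\mu>0$ we have $\tilde p=g\geq p$. Hence $(\mu-\tilde\mu)w\geq0$.

Fix $t_1\in(-\frac12,\min t_0)$, so that $w(t_1,\cdot)=0$. Multiplying the equation by $w$ and integrating by parts on $Q=(t_1,t_2)\times\Sp^1$, with $t_1<t_2<T$, we find
$$
\int_Q(a-\tilde a)(p_t-\tilde p_t)+\int_Q(w_\vf^2-w^2)\leq\int_{\{t=t_2\}}(a-\tilde a)\,w\,d\vf\,.
$$
The right-hand side tends to zero as $t_2\to T$. For every $t$ the function $w(t,\cdot)$ has mean zero, so the second integral is nonnegative by Wirtinger's inequality. Both $a$ and $p_t=-\cot\theta$ are strictly increasing functions of $\theta$, so the first integrand is positive wherever $w_t\neq0$. We conclude that $w_t=0$ for $t>t_1$, and hence $w=0$.

By \eqref{first}, \eqref{angles} and \eqref{front}, this gives $X(t,\sigma\vf)=\sigma X(t,\vf)$. Since $X(\mathcal C)=M\setminus\{o\}$, we have $\sigma M=M$. \qed

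\subsection{Proof of the second part}
By lemma \ref{coord}, the horizontal part of the normal of a simple drop has a single zero, which is nondegenerate. So being simple is an open condition. To prove that it is closed, let $M_j$ be simple drops converging in $C^2$ to a drop $M$, all with $H=1$. We parametrize them on the same disk, and we use the subscript $j$ for objects relative to $M_j$. It is enough to prove that $A$ is invertible at every point of $Z$, because each such point gives a nearby point of $Z_j$ for large $j$.

\smallskip
\noindent\emph{Step 1: $Z$ is finite.} Since ${\rm tr}\,A=2$, near each of its points $Z$ is an analytic subset of a regular analytic curve $\{\nu\cdot e=0\}$. Hence $Z$ consists of finitely many points and simple closed curves. Such a curve would lie in a horizontal plane and have horizontal conormal. Integrating the first equation in \eqref{jac} over the disk which it bounds in $M$, we would get $\int\nu_3=0$. By Stokes' theorem this integral is, up to sign, the plane area enclosed by the curve, a contradiction.

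\smallskip
\noindent\emph{Step 2: $F=(t,\vf)$ is an injective local diffeomorphism on $M^\circ\setminus Z$.} This set is connected, and $F_j\to F$ in $C^1$ on its compact subsets. A critical point of $t$ would be isolated and of nonzero index, so $t_j$ would have a critical point nearby. This contradicts lemma \ref{coord}. Thus $F$ is a local diffeomorphism, and it is injective because the $F_j$ are.

\smallskip
\noindent\emph{Step 3: conclusion.} Assume that $A$ is not invertible at $q\in Z$, say $Ae_1=0$, and let $c=t(q)$. Then $\nu_1$ and $\nabla\nu_1$ vanish at $q$, so at least four nodal arcs of $\nu_1$ end at $q$. On each of them $\vf$ is constant and equal to $\pm\frac\pi2$. Both signs occur, because $\nabla\nu_2(q)\neq0$ and one of the nodal curves through $q$ is transversal to $\{\nu_2=0\}$. We claim that
\begin{equation}\label{claim}
t\neq c\quad\mbox{on }M^\circ\setminus Z\,.
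\end{equation}

Suppose first that $\nu(q)=e_3$. We have $a\leq C\sin\theta$ for $\theta\leq\frac\pi2$, and $\sin\theta\,|d\vf|\leq|A|$. By \eqref{Xi}, the maps $\Xi_j\circ F_j$ are uniformly Lipschitz on a fixed neighborhood of $q$ (with the summit of $M_j$ removed). Given a small $\eta>0$, choose points $q^\pm$ on the nodal arcs, within distance $\eta$ of $q$, with $\vf(q^\pm)=\pm\frac\pi2$. By step 2 there are points $q_j^\pm\to q^\pm$ with $F_j(q_j^\pm)=F(q^\pm)$. Since $|t(q^\pm)-c|\leq C\eta$ and the $\Xi_j$ are uniformly Lipschitz in $t$, we obtain
$$
\limsup_{j\to\infty}\big|\Xi_j(c,\tfrac\pi2)-\Xi_j(c,-\tfrac\pi2)\big|\leq C\eta\,,
$$
with $C$ independent of $\eta$. Hence \eqref{width} gives
\begin{equation}\label{small}
\lim_{j\to\infty}\int_0^{2\pi}a_j(c,\vf)\,|\cos\vf|\,d\vf=0\,.
\end{equation}
If $t=c$ at some point of $M^\circ\setminus Z$, then by step 2 the functions $a_j(c,\cdot)$ are bounded below by a positive constant on a fixed interval, for large $j$. This contradicts \eqref{small} and proves \eqref{claim}.

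If $\nu(q)=-e_3$, then $c>\frac12$, so $b_j=a_j$ near the level $c$. We repeat the argument with $\frac\pi8n-\Xi_j$ in place of $\Xi_j$ and $\frac\pi8-a_j$ in place of $a_j$. Here we use that $\frac\pi8-a$ is positive for $\theta<\pi$ and at most $C\sin\theta$ for $\theta\geq\frac\pi2$. So \eqref{claim} holds in both cases.

By \eqref{claim}, $t-c$ has a constant sign on $M^\circ\setminus Z$. Two of the nodal arcs carry the same value of $\vf$, and along both of them $t$ tends to $c$ from the same side. This contradicts the injectivity of $F$. \qed

\section{Proof of theorem \ref{main}}
We take the axes of $\Ga_0$ as coordinate axes, so that $\lambda_{\Ga_0}(\pm e_i)=0$ for $i=1,2$. We first show that the relation $\succ$ reaches a whole neighborhood of the center.

\begin{lemma}\label{reach}
For every $s>0$ there are $\eta\in(0,s)$ and $\delta>0$ such that, if the oval $\Ga$ has distance less than $\delta$ from $\Ga_0$, then $x\succ y$ whenever $|x|\geq s$ and $|y|<\eta$.
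\end{lemma}

\begin{proof}
We treat the sector $x_1\geq x_2\geq0$; the other seven are handled in the same way. By upper semicontinuity we can fix a small $\alpha>0$ such that $e=(\cos\alpha,-\sin\alpha)$ satisfies $\lambda_{\Ga_0}(e)<s/4$, and $x\cdot e\geq s/2$ for all $x$ in the sector with $|x|\geq s$. Set $\eta=\frac s{16}\sin\alpha$, and choose $\delta$ so that $\lambda_\Ga(e)<s/4$ and $\lambda_\Ga(e_i)<\eta$ for $i=1,2$.

The step from $x$ to $x'=x-\frac s4e$ is admissible, and both coordinates of $x'$ are at least $4\eta$. If $|y|<\eta$, then $x_i'>y_i$ and $\frac12(x'_i+y_i)>\eta$. Hence the steps from $x'$ to $(y_1,x_2')$ and from $(y_1,x_2')$ to $y$ are admissible.
\end{proof}

By theorem \ref{sym}, it suffices to show that if $M_j$ are drops with mean curvatures $H_j$ and boundaries $\Ga_j\to\Ga_0$, then $M_j$ is simple for large $j$. We may pass to subsequences.

The regions $D_j$ contain a fixed disk $B_{s_0}$, so $|x_j^*|\geq s_0$. By lemmas \ref{reach} and \ref{column}, there is $\eta_0>0$ such that, for large $j$, the part of $M_j$ over $B_{\eta_0}$ is the graph of a solution $u_j$ of
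$$
\dv\frac{\nabla u_j}{\sqrt{1+|\nabla u_j|^2}}=-2H_j\,.
$$
The divergence theorem gives $H_j\leq1/\eta_0$. Let $s=\eta_0/2$, and let $\omega_j$ be the maximum of $u_j$ on $\partial B_s$. Comparison with a spherical cap gives $u_j\leq\omega_j+H_js^2$ in $B_s$. On the other hand, lemma \ref{reach} and \eqref{order} give $u_j\geq\omega_j$ on a fixed disk $B=B_{\eta_1}\subset B_s$. Thus
$$
v_j=\frac{u_j-\omega_j}{H_j}\quad\mbox{satisfies}\quad0\leq v_j\leq s^2\ \mbox{ in }B\,.
$$

The oscillation of $u_j$ in $B$ is bounded. By the interior estimates for the prescribed mean curvature equation \cite[Chapter 16]{GT}, all derivatives of $u_j$ are locally bounded in $B$. Schauder estimates then apply to $v_j$. Along a subsequence, $H_j\to H\geq0$ and $v_j\to v$ in $C^\infty_{\rm loc}(B)$, where
\begin{equation}\label{limit}
\dv\frac{\nabla v}{\sqrt{1+H^2|\nabla v|^2}}=-2\,.
\end{equation}
By \eqref{sign} and upper semicontinuity, for every unit vector $e$ we have
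\begin{equation}\label{mono}
\partial_ev\leq0\quad\mbox{in }B\cap\{x\cdot e>\lambda_{\Ga_0}(e)\}\,.
\end{equation}

We claim that $D^2v(0)$ is negative definite. By \eqref{mono}, $x_i\,\partial_iv\leq0$ for $i=1,2$. So $\partial_iv$ vanishes on $\{x_i=0\}$, and $\partial_{12}v(0)=0$. The function $\partial_1v$ solves the linearization of \eqref{limit}. By Hopf's lemma, either $\partial_{11}v(0)<0$ or $\partial_1v\equiv0$ in $B\cap\{x_1>0\}$. In the second case $v$ is a function of $x_2$ on this half-disk, strictly concave by \eqref{limit}, so $\partial_2v>0$ at $x=(\eta_1/2,-\eta_1/4)$. This contradicts \eqref{mono} for $e=(\cos\alpha,\sin\alpha)$ with $\alpha>0$ small. Hence $\partial_{11}v(0)<0$, and in the same way $\partial_{22}v(0)<0$.

It follows that, for large $j$, $u_j$ is strictly concave on a fixed disk about the origin. By \eqref{sign}, a point $(x,z)\in M_j$ with horizontal tangent plane satisfies $\pm x_i\leq\lambda_{\Ga_j}(\pm e_i)$ for $i=1,2$. For large $j$ it therefore lies over that disk, and $x$ is a critical point of $u_j$. So there is only one such point. \qed

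\section{Proof of theorem \ref{explicit}}
A chord reduced to a point is a limit of parallel chords, so the assumption gives $\lambda_\Ga(e)\leq\ep$ for all $e$. If $|y|<|x|-2\ep$ and $e=(x-y)/|x-y|$, then
$$
\frac{x+y}2\cdot e=\frac{|x|^2-|y|^2}{2|x-y|}\geq\frac{|x|-|y|}2>\ep\,,
$$
and hence $x\succ y$. This passage from the position of the critical planes to a difference of radii is the one used in \cite{ABR,CV}. Since $|x^*|\geq r$, lemma \ref{column} shows that the part of $M$ over $B_{r-2\ep}$ is the graph of a function $u>0$.

As $3\ep<r$, we can fix $\rho\in(\ep,r-2\ep)$. Then $M\cap\{|x|\leq\rho\}$ is a closed disk. By \eqref{sign} with $e=x/|x|$, we have $\nu\cdot x>0$ on $M^\circ\cap\{|x|\geq\rho\}$. Thus, for $\omega\in\Sp^1$ and $z>0$, the ray $\{(s\omega,z):s\geq\rho\}$ can cross $M$ only outwards. It meets $M$ exactly once if $z\leq u(\rho\omega)$, and it misses $M$ otherwise. For $z=0$ it meets $\Ga$ exactly once. Hence $(x,z)\mapsto(x/|x|,z)$ is a continuous bijection of the compact set $M\cap\{|x|\geq\rho\}$ onto the annulus
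$$
\{(\omega,z)\,:\ \omega\in\Sp^1,\ 0\leq z\leq u(\rho\omega)\}\,.
$$
So $M$ is a disk with a collar attached along its boundary. \qed

\section{Proof of corollaries \ref{rot} and \ref{blow}}

\begin{proof}[Proof of corollary \ref{rot}]
We place the origin at the center of the rotation, and we let $r$ and $R$ be the minimum and the maximum of $|x|$ on $\Ga$. The set $\overline D$ contains a regular $k$-gon inscribed in $\partial B_R$, so $r\geq R\cos(\pi/k)$.

Let $[x',x]$ be a chord in direction $e$, on a line at distance $d$ from the origin. If $d\geq r$, then $|x\cdot e|$ and $|x'\cdot e|$ are at most $\sqrt{R^2-r^2}$. If $d<r$, then $x\cdot e$ and $x'\cdot e$ have opposite signs, and their absolute values lie between $\sqrt{r^2-d^2}$ and $\sqrt{R^2-d^2}$. In both cases
$$
\tfrac12\,|(x+x')\cdot e|\leq\sqrt{R^2-r^2}\leq r\tan(\pi/k)\,.
$$
Since $\tan(\pi/10)<1/3$, theorem \ref{explicit} applies for $k\geq10$. After rescaling to $R=1$, the Hausdorff distance of $\Ga$ from the unit circle is at most $1-\cos(\pi/k)$. The second statement then follows from theorem \ref{main}.
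\end{proof}

\begin{proof}[Proof of corollary \ref{blow}]
By theorem \ref{sym}, we only need to know that a drop which is such a graph is simple. This is known \cite{Sa}, and we include a short proof, with $H=1$.

For a horizontal unit vector $e$, the function $\nu\cdot e$ has exactly two zeros on $\Ga$, both with nonzero tangential derivative. If it vanished together with its gradient at an interior point, its zero set would contain a closed curve. This is impossible, because $\nu\cdot e/\nu_3=-\partial_eu$ satisfies the maximum principle. Hence $A$ is invertible on $Z$. Choosing $e=\tau(q)$ at a point $q\notin Z$, we also see that $d\vf(q)\neq0$, and so $\nabla t(q)\neq0$ by \eqref{CR}.

At a point of $Z$ the gradient of $t$ vanishes, and its Hessian is $-A+\frac12A^2=-\frac12(\det A)I$. So every zero of $\nabla t$ has index one. Since $\nabla t$ points inwards along $\Ga$ and $M$ is a disk, $Z$ is a single point.
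\end{proof}

\end{document}
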